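# The no-(k+1)-in-line problem for all n ≥ k ≥ 50

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $n\times n$ grid contains $kn$ points with no $k+1$ collinear whenever $n\ge k\ge 50$. The best previous threshold valid for every grid size was $10^{37}$. We also determine exactly the largest subset of $[n]^d$ with at most $k$ points on each hyperplane, for $K(d)\le k\le n^{d-1}/K(d)$.

## 1. Introduction

Let $f_k(n)$ be the largest size of a subset of the $n\times n$ grid with at most $k$ points on every line. Counting by rows gives $f_k(n)\le kn$. For $n\ge k$, equality was known in the following ranges.

- Kovács, Nagy and Szabó [1]: $k\ge C\log n$ and $n\ge N_C$, for every $C>(\log\frac75-\frac27)^{-1}\approx19.7$.
- Grebennikov and Kwan [2]: $k\ge10^{37}$.
- Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham [3]: $k\ge3$ and $n\ge n_0$. The constant $n_0$ is unspecified, and comes from taking $n$ sufficiently large for each $k<10^{37}$.

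We lower the threshold of [2] to $50$, with no largeness assumption on $n$.

**Theorem 1.** *If $n\ge k\ge50$, then $f_k(n)=kn$.*

Let $f_{k,d,s}(n)$ be the largest size of a subset of $[n]^d$ with at most $k$ points on each $s$-dimensional affine subspace. It is proved in [3] that $f_{k,d,s}(n)=(1-o(1))kn^{d-s}$ for $d+1\le k\le n^s$, and the exact value for $d\ge3$ is left open. We obtain it for hyperplanes in a wide range.

**Theorem 2.** *For every $d\ge3$ there is $K$ such that $f_{k,d,d-1}(n)=kn$ whenever $K\le k\le n^{d-1}/K$.*

We do not settle the finitely many planar cases with $3\le k\le49$ and $n<n_0$. We prove nothing about $k=2$, for which see [5] and its references.

For $n\le10k$ we prove Theorem 1 by an explicit construction (Section 2). For $n\ge10k$ we repair a random set by switchings (Sections 3 and 4). The switching move is that of Simkin and Luria [4], also used in [3]. We control it by a potential function, in the style of pessimistic estimators. The $5\times5$ density pattern and the use of factorial moments in Section 4 come from [1].

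**Terminology.** The grid is $\{0,\dots,n-1\}^2$, and its points are *cells*. A set is *regular* if it has exactly $k$ cells in each row and column, and *valid* if it has at most $k$ on every line.

A line is *generic* if it is neither horizontal nor vertical. If its primitive direction is $(a,b)$ with $a\ge1$, its *modulus* is $M=\max(a,|b|)$. Write $|\ell|$ for the number of cells on $\ell$. A generic line is *rich* if $|\ell|>k$, which forces $M<n/k$.

A *diagonal* is a line of slope $\pm1$ through a cell. It has *offset* $c$ if it contains $n-c$ cells. In Sections 2–4 we assume $k\ge50$.

## 2. An explicit construction for n ≤ 10k

For $n\le3k/2$ we recall the construction of [1]. Put $a=n-k\le n/3$. Delete from the grid the squares $[0,a)^2$ and $[a,2a)\times[n-2a,n-a)$. In the remaining $n-2a\ge a$ rows and columns, delete a set with $a$ cells in each row and column. A diagonal of offset $c<a$ loses at least $a-c$ cells, and no other line is rich. The result is regular and valid.

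Now let $w=n/k\in(3/2,10]$. Take $kn$ slots numbered from $0$, and assign slot $i$ to column $\lfloor i/k\rfloor$ and to *strand* $\lfloor i/n\rfloor$. Strand $j$ has slots only in columns $x$ with
$$jw-1<x<(j+1)w.\tag{1}$$
Only consecutive strands can share a column.

We realise each of the $k$ strands as a set with one cell in each row, and with as many cells in each column as it has slots there. Its cells in consecutive rows will be at most one column apart. If the strands are disjoint, their union is regular.

A *step* is a pair of cells of a strand in consecutive rows and different columns. It lies on a diagonal. A *run* is a maximal vertical segment of a strand. It is a *transit run* if the strand enters it from one neighbouring column and leaves it to the other. We shall ensure:

- **(A)** A diagonal of offset $c$ contains at most $\lfloor c/w\rfloor$ steps in total.
- **(B)** Every transit run has at least $11$ cells.

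### 2.1. The side strands

For $1\le i\le\lfloor k/2\rfloor$, call strand $j=\lfloor k/2\rfloor-i$ the *left strand of rank $i$*. For each of its columns $x$ except the last, put $L=k(x+1)-jn$. Let $I_x$ be the interval of $L$ rows starting at row $\lfloor(n-L)/2\rfloor$. For its last column, let $I_x$ consist of all rows.

The strand occupies the rows $I_x\setminus I_{x-1}$ in column $x$, where $I_{x-1}=\varnothing$ for the first column. It is shaped like "(".

We make one exception. Let $h$ be the number of slots of the rank 1 strand in its last column. If $h\le k/2$, we *lower* its interval of length $n-h$ to start at row $0$, so that the last column receives the top $h$ rows. This is not its first interval, since $n-h>k$.

The *right strands* are the images of the left strands under the half-turn of the grid.

In a column shared by two left strands, one uses rows at the top and bottom and the other uses the middle rows. They are separated by at least $\lfloor(n-k)/2\rfloor\ge12$ rows. Transit runs have at least $\lfloor k/2\rfloor\ge25$ cells, except for the one at the top of a lowered interval, which has $\lceil(k-h)/2\rceil\ge13$.

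The step at the top of a centred interval $I_x$ lies on the diagonal $Y-X=c$, where
$$c=\Big\lfloor\frac{n+L}2\Big\rfloor-(x+1)=\Big(\frac k2-j\Big)w+\Big(\Big\lfloor\frac{n+L}2\Big\rfloor-\frac n2-\frac Lk\Big).$$
The last bracket is nonnegative unless $L=1$ and $n$ is even. In that case it equals $-1/k$, but $k$ is odd and so $k/2-j=i+\frac12$. Hence $c\ge iw$ always.

The step at the bottom of $I_x$, if present, lies on $X+Y=n-1-c'$ with $c'\in\{c,c+1\}$. Lowering an interval removes its bottom step and moves its top step down. For the lowered interval, that step has offset
$$n-h-\frac{n-h}k-jw\ \ge\ \frac n2-h+\frac hk>\frac k4>w,$$
because $(j+1)w\le n/2$.

Thus every step of a strand of rank $i$ has offset at least $iw$. Left and right steps lie on opposite sides of the main diagonals, and a strand has at most one step on any diagonal. So the side strands satisfy (A) and (B).

If $k$ is even, the construction is complete. The two rank 1 strands share a column only when $n$ is odd. Then $h=k/2$, and they use its top and bottom $h$ rows respectively.

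### 2.2. The middle strand for odd k

Put $u=k-h$. The middle strand has $u,k,\dots,k,u$ slots in consecutive columns $C_0,C_1,\dots,C_q,C_{q+1}$, where $n=qk+2u$. Put $v=\lfloor h/2\rfloor+1$ if $k/2<h<k$, and $v=0$ otherwise. Listing its columns from bottom to top, define the strand by the word
$$C_1^{\,v}\,C_0^{\,u}\,C_1^{\,k-v}\,C_2^{\,k}\cdots C_{q-1}^{\,k}\,C_q^{\,k-v}\,C_{q+1}^{\,u}\,C_q^{\,v}.$$
Note that $k-v\ge25$. The two small cases are read as follows.

- If $q=1$, the central run is $C_1^{k-2v}$. Here $u>k/4$, so $k-2v\ge u-2\ge11$.
- If $q=0$, then $u>3k/4$ and $v=0$, and the word is $C_0^uC_1^u$.

If $n$ is even, then $q$ is even, and two runs $P^sQ^s$ meet at the centre of the grid. Replace them by
$$P^{s-2t}Q^tP^{2t}Q^{s-t},\qquad t=\lceil w\rceil+2.$$
Either $q\le2$, $s\ge25$ and $t\le6$, or $s=k$ and $t\le12$. So (B) holds.

When $h<k/2$, every step of the middle strand has more than $h$ rows above it and more than $h$ below it.

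Call a diagonal *marked* if it contains a step of the middle strand. Between two parallel steps there is a run of at least four cells. Hence each marked diagonal contains just one such step, and among any three consecutive parallel diagonals at most one is marked.

Every marked diagonal has offset at least $w+2$. Indeed, the replacement creates steps of offsets $t,t,2t$. All other steps have offset at least $24$, unless $q=1$ and $v>0$. In that case the offsets are at least $(k-2v-1)/2\ge5$, while $w<2$.

We now adjust the left strand of rank 1 so that none of its steps is on a marked diagonal. The right strand of rank 1 is adjusted separately in the same way.

A lowered interval, or one of length $n-1$, has only a top step. This step is at least as high as, and strictly left of, every step of the middle strand. So its diagonal is unmarked.

For any other proper interval, consider its shifts by $0,+1,-1$. At most one puts the top step on a marked diagonal, and at most one puts the bottom step on one. Choose a remaining shift, using $0$ if possible. An interval that moves had both offsets at least $w+1$, so both are still at least $w$.

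These shifts preserve (B) and the disjointness of the side strands. The middle strand is also disjoint from its neighbours:

- If $k/2<h<k$, the left neighbour uses at most $v$ bottom rows and at most $\lceil h/2\rceil+1$ top rows of $C_0$. These miss $[v,v+u)$, since $k+2\le n$.
- If $h<k/2$, it uses only the top $h$ rows of $C_0$, which the middle strand avoids.
- If $h=k$, no column is shared.

The same holds on the right.

A marked diagonal of offset $c\ge w$ now has one step from the middle strand, none from rank 1, and at most one from each of the ranks $2,\dots,\lfloor c/w\rfloor$. Hence (A) holds.

### 2.3. The union is valid

Let $\ell$ be a rich line with direction $(a,b)$.

**Case $|b|<a$.** Each strand moves at most one column per row, so it meets $\ell$ at most once.

**Case $|b|=a=1$.** Both $y-x$ and $y+x$ are nondecreasing along a strand. So a strand meeting $\ell$ has one more cell than steps on $\ell$. If $\ell$ has offset $c$, it avoids the first or the last $c$ columns. By (1), it misses at least $\lfloor c/w\rfloor$ strands. By (A), it contains at most $k$ chosen cells.

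**Case $|b|>a$.** Richness gives $|b|\le9$. Two cells of a strand that are $D$ columns apart are more than $11(D-1)$ rows apart, by (B). For rank at least 2, they are more than $25(D-1)$ rows apart. If both lie on $\ell$, they are $D|b|/a$ rows apart.

For $a\ge2$ we have $D\ge2$, and these conditions are incompatible. So $\ell$ meets each strand at most once.

Let $a=1$. A strand of rank at least 2 has at most two cells on $\ell$. Each of the at most three other strands has at most two if $|b|=2$, and at most six in general.

Any $N$ consecutive columns meet fewer than $N/w+2$ strands. Hence $\ell$ meets at most $k/|b|+3$ strands.

Suppose $b>0$, and take quadrants about the centre of the grid. If a left strand of rank at least 2 contains $(x,y)$ and $(x+1,y+b)$, then $y+b$ is above $I_x$. So the second cell lies in the open upper-left quadrant. Likewise, a right strand of rank at least 2 that is met twice has a cell of $\ell$ in the open lower-right quadrant.

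The line meets at most one of these two quadrants, and spans at most $n/(2|b|)+1$ columns there. The same argument applies to $b<0$ with the other two quadrants. So at most $k/(2|b|)+3$ strands of rank at least 2 are met twice.

In total, $\ell$ has at most $3k/4+9$ chosen cells if $|b|=2$, and at most $k/2+21$ if $|b|\ge3$. Both bounds are at most $k$. This proves Theorem 1 for $n\le10k$.

## 3. A repair lemma

Assume $n\ge10k$. Call a rich line *heavy* if $M\le40$, and *light* otherwise. Put $\lambda=7/5$ and $\theta=2/5$. For a light line $\ell$, put
$$\lambda_\ell=\frac{\sqrt M}2,\qquad\theta_\ell=\lambda_\ell-1,\qquad\gamma_\ell=\frac6n\Big(\theta_\ell+\frac{\theta_\ell^2}{100}\Big).$$
With $X_\ell=|S\cap\ell|$, define
$$\Phi(S)=\sum_{\ell\text{ heavy}}\lambda^{X_\ell-k}+\sum_{\ell\text{ light}}\lambda_\ell^{X_\ell-k+1}e^{2k|\ell|\gamma_\ell}.$$

**Lemma 3.** *If some regular set $S$ has $\Phi(S)\le0.38n$, then a regular valid set exists.*

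*Proof.* While some line has more than $k$ cells of $S$, move one of them from $S$ to a list $D$. Each move lowers $\Phi$ by at least $\theta$. We reach a *state*: a valid set $S$ and a list $D$ that together have exactly $k$ entries in each row and column.

For a cell $p$, let $\beta_\ell(p)\in\{0,1,2\}$ count how many of the row and column of $p$ contain a cell of $\ell$. Then $\beta_\ell(D):=\sum_{p\in D}\beta_\ell(p)\le2k|\ell|$. The potential of a state is $\Psi=\theta|D|+\Psi_H+\Psi_L$, where
$$\Psi_H=\sum_{\ell\text{ heavy}}\lambda^{X_\ell-k},\qquad\Psi_L=\sum_{\ell\text{ light}}\lambda_\ell^{X_\ell-k+1}e^{\gamma_\ell\beta_\ell(D)}.$$
Initially $\Psi\le0.38n$. It suffices to show that, while $\Psi\le0.38n$, a nonempty $D$ can be shortened without increasing $\Psi$.

Fix $p=(x,y)\in D$. Call $z=(x',y')\in S$ *admissible* if $(x,y'),(x',y)\notin S$. There are at least $kn-|D|-2k^2$ admissible cells.

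*Switching* at $z$ removes $p$ from $D$, and replaces $z$ in $S$ by the two new cells $(x,y')$ and $(x',y)$. This preserves the combined row and column counts. Call $z$ *good* if the new set is valid.

Let $j_\ell(z)$ be the number of new cells on $\ell$. A generic line meets column $x$ and row $y$ once each. So $\sum_zj_\ell(z)\le k\beta_\ell(p)$. At most one $z$ has $j_\ell(z)=2$, and only if $\beta_\ell(p)=2$. Thus for every $\tau>0$,
$$\sum_{z\text{ admissible}}\big((1+\tau)^{j_\ell(z)}-1\big)\le k\beta_\ell(p)\Big(\tau+\frac{\tau^2}{2k}\Big).\tag{2}$$

Switching at $z$ increases $\Psi_H$ by at most
$$\Delta(z)=\sum_{\ell\text{ heavy}}\lambda^{X_\ell-k}\big(\lambda^{j_\ell(z)}-1\big).$$
By (2), $\sum_z\Delta(z)\le(2k+1)\theta\Psi_H$.

If the switch overfills a heavy line, then $\Delta(z)\ge\theta$. A light line can be overfilled only if $X_\ell\ge k-1$, in which case it contributes at least $1$ to $\Psi_L$. So at most $2k\Psi_L$ switches overfill a light line. Consequently
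$$\begin{aligned}\sum_{z\text{ good}}\Big(1-\frac{\Delta(z)}\theta\Big)&\ge kn-|D|-2k^2-(2k+1)\Psi_H-2k\Psi_L\\&\ge kn-2k^2-(2k+1)\Psi\\&\ge kn\Big(0.2324-\frac{2k}n\Big)>0.\end{aligned}\tag{3}$$

Switch at a uniformly random good cell. By (3), $\theta|D|+\Psi_H$ decreases in expectation.

If light lines exist, then $n>41k$, and (3) shows that at least $kn/6$ cells are good. By (2), each light line then satisfies
$$\mathbb E\,\lambda_\ell^{j_\ell(z)}\le1+\gamma_\ell\beta_\ell(p)\le e^{\gamma_\ell\beta_\ell(p)}.$$
Removing $p$ from $D$ cancels this factor, so $\Psi_L$ does not increase in expectation. Hence some good switch does not increase $\Psi$. ∎

## 4. A regular set with small potential

We still assume $n\ge10k$. We construct a random regular set $S$ with $\mathbb E\Phi(S)<0.38n$.

**Lemma 4.** *If $\pi$ is a uniformly random permutation of $[m]$ and $a_{ij}\ge0$, then*
$$\mathbb E\prod_i(1+a_{i\pi(i)})\le\exp\Big(\frac1m\sum_{i,j}a_{ij}\Big).$$

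*Proof.* Let $r_i=\sum_ja_{ij}$, with mean $\bar r$, and let $(m)_t$ denote the falling factorial. The terms of degree $t$ in the product have total expectation at most
$$\frac1{(m)_t}\sum_{|T|=t}\prod_{i\in T}r_i\le\frac{\binom mt\bar r^{\,t}}{(m)_t}=\frac{\bar r^{\,t}}{t!},$$
by Maclaurin's inequality. Sum over $t$. ∎

### 4.1. The random set

Write $n=5m+r$ with $0\le r\le4$. Then $m\ge2k\ge100$. Put
$$\kappa=\frac k{5m}\le0.1,\qquad k'=k-r\kappa\ge49.6.$$
The first $\lfloor r/2\rfloor$ and last $\lceil r/2\rceil$ indices are *frame* indices. Split the others into consecutive intervals $J_1,\dots,J_5$ of length $m$.

Cells of the blocks $J_i\times J_j$ are *inner*, and all others are *frame cells*. Both coordinates are strictly monotone along a generic line, so it has at most $2\lceil r/2\rceil\le4$ frame cells.

Give each cell of $J_i\times J_j$ the weight $B_{ij}$, where
$$B=\begin{pmatrix}0&5&4&5&0\\5&2&0&2&5\\4&0&6&0&4\\5&2&0&2&5\\0&5&4&5&0\end{pmatrix}.$$
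Define $p(x,y)=B_{ij}k'/(14m)$ on that block. Put $p(x,y)=\kappa$ if exactly one coordinate is a frame index, and $p(x,y)=0$ if both are. All row and column sums of $p$ equal $k$.

The *classes* are $J_1,\dots,J_5$ and the singleton frame indices. For each row $y$ and class $J$, round $\sum_{x\in J}p(x,y)$ up or down to an integer $d(y,J)$, so that:

- $\sum_Jd(y,J)=k$ for each $y$, and $\sum_yd(y,J)=k|J|$ for each $J$;
- for all classes $I,J$, the sum $\sum_{y\in I}d(y,J)$ is within $1$ of its unrounded value.

This is possible by integrality of flows in the network
$$\text{source}\to y\to(I,J)\to J\to\text{sink}\qquad(y\in I).$$

For each class $J$, go through the rows and give row $y$ the next $d(y,J)$ columns of $J$ in cyclic order. This produces a regular set. Permute its rows within each $J_i$, and its columns within each $J_i$, uniformly and independently. Call the result $S$.

**Lemma 5.** *For a generic line $\ell$ and $0<\tau\le m$, we have $\mathbb E(1+\tau)^{X_\ell}\le e^{\tau\mu_\ell}$. Here $\mu_\ell$ is the sum of $p(x,y)+(1+\tau)/m^2$ over the inner cells of $\ell$, plus $\kappa+1/m$ for each frame cell of $\ell$.*

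*Proof.* Condition on the row permutations, and let row $y$ come from the original row $y^*$. Apply Lemma 4 to the column permutations. The conditional expectation is at most a product over $(x,y)\in\ell$. The factor is $\exp(\tau d(y^*,J_i)/m)$ if $x\in J_i$, and $1+\tau d(y^*,\{x\})$ if $x$ is a frame index.

For an inner cell, write $d(y^*,J_i)=\lfloor mp\rfloor+\eta$ with $\eta\in\{0,1\}$. Its factor is
$$e^{\tau\lfloor mp\rfloor/m}\big(1+\eta(e^{\tau/m}-1)\big).$$
We have $\mathbb E\eta\le\min(1,\,mp-\lfloor mp\rfloor+1/m)$ and $e^{\tau/m}-1\le\tau/m+\tau^2/m^2$.

A cell in a frame column has $\mathbb E\,d(y^*,\{x\})\le\kappa+1/m$. A cell in a frame row has a deterministic factor of at most $e^{\tau(\kappa+1/m)}$. Now apply Lemma 4 to the row permutations. ∎

Let $B(\ell)$ be the total weight of the inner cells on $\ell$. For $\tau=\theta$, the error terms in Lemma 5 total at most $7/m+4/m\le0.11$. Hence
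$$\mu_\ell\le\frac{k'}{14m}B(\ell)+2\lceil r/2\rceil\kappa+0.11\le\frac k{14m}B(\ell)+0.51.\tag{4}$$
A heavy line contributes at most $\lambda^{-k}e^{\theta\mu_\ell}$ to $\mathbb E\Phi$. The bounds on this quantity below decrease with $k$, so we evaluate them at $k=50$, using $\lambda^{50}>2.024\cdot10^7$.

### 4.2. Modulus 1

A diagonal of offset $c$ within the inner square has $B(\ell)=10m$ for $c\le3m$. For larger $c$ it has $B(\ell)=10\max(4m-c,0)$.

Since $2\lceil r/2\rceil-5r/7\le13/7$, inequality (4) gives $\mu_\ell\le5k/7+0.3$ for $c\le3m$. For $c=3m+j$ with $j\le m$, this bound falls by $5k'j/(7m)$. Summing a geometric series, these diagonals contribute at most
$$2\Big(6m+1+\frac{7m}{k'}\Big)\lambda^{-k}e^{2k/7+0.12}\le2.461n\cdot0.0892.$$
The remaining rich diagonals contribute less than $10^{-6}n$. The total is below **$0.22n$**.

### 4.3. Modulus 2

Regard cells as unit squares, with lines passing through their centres. Scale the inner square to $[0,5]^2$, and extend the weight by zero outside it. By the symmetry of $B$, we may assume here and in Section 4.4 that $\ell$ has slope greater than $1$. Let $W$ be the integral of the weight along $\ell$ with respect to height.

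Suppose $\ell$ has direction $(1,2)$. Then $mW/2$ is obtained by summing, over the lattice points $(x,y)\in\ell$, the weights at $(x,y-1),(x,y),(x,y+1)$ with coefficients $\frac14,\frac12,\frac14$.

Each pair of consecutive rows occurs once in this sum. Only six pairs straddle a block boundary, and the weight jumps by at most $6$. So $B(\ell)\le mW/2+9$, and (4) gives
$$\mu_\ell\le kW/28+0.84.$$

As a function of the intercept, $W$ is linear between consecutive integers. At the intercepts $5,4,\dots,-10$ its values are
$$0,0,5,14,16,11,6,18,18,6,11,16,14,5,0,0.$$
The sum of $e^{5W/7}$ over this list is below $1.001\cdot10^6$. Each unit interval contains $m$ symmetrically placed intercepts of lattice lines. By convexity, the four directions of modulus 2 contribute at most
$$4m\cdot1.001\cdot10^6\cdot e^{0.336}\lambda^{-50}<\mathbf{0.056}\,n.$$

### 4.4. Moduli 3 to 40

First we show that $W\le20$. Consider the points of $\ell$ at heights $y,y+1,\dots,y+4$, where $0<y<1$, ignoring the finitely many $y$ that put a point on a block boundary.

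If both extreme points lie in the middle three block columns, then all five do. Their weights then total at most $5+2+6+2+5=20$.

Otherwise the extreme points weigh at most $5$ together. The other three weigh at most $2+6+2$ if the middle one is in the central block, and at most $5+4+5$ if it is not. Integrating over $y$ gives $W\le20$.

The line crosses at most nine blocks. So the heights at which its weight is at least $i$ form at most five intervals for each $i=1,\dots,5$, and at most one for $i=6$. An interval of length $L$ contains the heights of at most $Lm/M+1$ cells of $\ell$. Hence $B(\ell)\le20m/M+26$, and
$$\mu_\ell\le\frac{10k}{7M}+1.44.$$

At most $(a+|b|)n$ lines of direction $(a,b)$ contain a cell. Summing over directions, there are at most $6M\varphi(M)n$ lines of modulus $M\ge2$, where $\varphi$ is Euler's function. The contribution is therefore at most
$$n\,e^{0.576}\lambda^{-50}\sum_{M=3}^{40}6M\varphi(M)e^{200/(7M)}.$$
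The first eight summands have the following upper bounds.

| $M$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| bound | 492600 | 60800 | 36400 | 8500 | 15000 | 6900 | 7800 | 4200 |

The function $6M^2e^{200/(7M)}$ is convex. It is below $9800$ at $M=11$ and below $19700$ at $M=40$. So the other thirty summands total at most $15(9800+19700)$. The whole sum is below $1.075\cdot10^6$, and the contribution is below **$0.095n$**.

### 4.5. Light lines

A light line has $M<n/50$, so $|\ell|\le1.02n/M$ and $\lambda_\ell<m/5$. Apply Lemma 5 with $\tau=\theta_\ell$. Since $n\le5.04m$, each cell adds at most
$$\frac{3k}{7m}+\frac1{5m}\le\frac{2.2k}n$$
to $\mu_\ell$. The line's expected contribution to $\Phi$ is thus at most $\lambda_\ell^{1-k}e^{kE}$, where
$$E=\frac{1.02}M\big(14.2\,\theta_\ell+0.12\,\theta_\ell^2\big)=1.02\Big(0.03+\frac{6.98}{\sqrt M}-\frac{14.08}M\Big).$$
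For $M\ge41$, $E$ is decreasing and less than $0.8$. As $e^{0.8}<\sqrt5$, the line contributes at most $\frac12\sqrt M\,(20/M)^{25}$. All light lines together contribute at most
$$3n\int_{40}^\infty M^{5/2}(20/M)^{25}\,dM=\frac{3\cdot40^{7/2}}{21.5\cdot2^{25}}\,n<\mathbf{0.002}\,n.$$

Adding the four bounds gives $\mathbb E\Phi(S)<0.373n$. Lemma 3 yields a regular valid set for $n\ge10k$. Together with Section 2, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

The hyperplanes $x_1=c$ give the upper bound $kn$. For the construction, choose $\varepsilon$ small in terms of $d$, then an integer $t$ large, then $K$ large. Since $n^{d-1}\ge K^2$, $n$ is also large. Implied constants depend only on $d$.

Let $\mathcal H$ be the family of nonempty intersections of $[n]^d$ with hyperplanes not of the form $x_i=c$. Put $\omega_H=|H|/n^{d-1}$.

By [2, Proposition 2.5], for $0<\alpha\le1$, each grid point lies in $O(\alpha^{-d})$ members with $\omega_H\ge\alpha$. Dyadic summation gives
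$$\sum_H\omega_H^{d+2}=n^{1-d}\sum_x\sum_{H\ni x}\omega_H^{d+1}=O(n).\tag{5}$$

If a hyperplane has two nonzero coefficients of different absolute values, then $\omega_H\le\lceil n/2\rceil/n$. If it has three nonzero coefficients of equal absolute value, then $\omega_H\le3/4+O(1/n)$. The remaining hyperplanes are $x_i\pm x_j=c$. Hence, for $\varepsilon^2\le\delta\le1/5$,
$$\#\{H:\omega_H>1-\delta\}=O(\delta n).\tag{6}$$
Together, (5) and (6) give $\sum_H\omega_H^t=O(\varepsilon^2n)$.

**The starting set.** Form a list of $kn$ points by filling each coordinate, independently, with a uniformly random sequence containing every value $k$ times. Let $X_H$ count the entries in $H$. Any $t$ entries take prescribed values with probability at most $2n^{-dt}$, so $\mathbb E(X_H)_t\le2(k\omega_H)^t$.

Move to a list $D$ all repeated entries, and all entries lying in some $H$ with $X_H>k$. Call the remaining set $S$. Since $X\mathbf 1_{X>k}\le(X)_t/(k)_{t-1}$,
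$$\mathbb E|D|\le k^2n^{2-d}+3k\sum_H\omega_H^t=O(\varepsilon^2kn).$$

Call $H$ *crowded* if $X_H>(1-\varepsilon)k$. This has probability at most $3(\omega_H/(1-\varepsilon))^t$. Apply (6) to the members with $\omega_H>1-2\varepsilon$ and (5) to the rest. The expected number of crowded members is then $O(\varepsilon n)$.

By Markov's inequality, we can fix an outcome with $|D|=O(\varepsilon^2kn)$ and $O(\varepsilon n)$ crowded members.

**The repair.** Process the entries $z^0\in D$ in a fixed order. Choose $z^1,\dots,z^{d-1}$ independently and uniformly from the current $S$. Replace them by $d$ new points, where coordinate $j$ of the $i$th new point is taken from $z^{(j-i)\bmod d}$. Remove $z^0$ from $D$. This preserves the combined count on every hyperplane $x_i=c$.

Because $|S|\ge kn/2$, the $i$th new point takes each value with probability at most $(2/n)^{d-1}$. It always satisfies $x_i=z_i^0$. So it lies in a given $H\in\mathcal H$ with probability $O(1/n)$, and in $S$ with probability $O(1/K)$.

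Call $H$ *spoiled* once it has received new points in $s=\lceil\varepsilon k/(2d)\rceil$ moves. Abort if more than $\varepsilon n$ members are spoiled. Otherwise, condition the move on the following event:

- the chosen points are distinct;
- the new points are distinct, lie outside $S$, and avoid all crowded and spoiled members.

This event has probability $1-O(\varepsilon)\ge1/2$. A member that is neither crowded nor spoiled has at most $(1-\varepsilon/2)k\le k-d$ points. So no move overfills a hyperplane.

Given the past, the move for $z^0$ adds a point to $H$ with probability
$$O\Big(n^{1-d}\sum_i|H\cap\{x_i=z_i^0\}|\Big).$$
Each such bound is $O(1/n)$, and each value occurs at most $k$ times in each coordinate of $D$. So these deterministic bounds sum to some $\sigma_H=O(k\min(\varepsilon^2,\omega_H))$. The probability that $H$ is ever spoiled is at most
$$(e\sigma_H/s)^s\le2^{-(s-d-2)}\,O\big((\omega_H/\varepsilon)^{d+2}\big).$$

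By (5), the expected number of spoiled members is below $\varepsilon n/2$ when $K$ is large. With positive probability the process therefore never aborts. It then ends with $kn$ points, at most $k$ on each hyperplane. ∎
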